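\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Universal correlations of a log-gas on an interval\\
at and below the interparticle spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The universal correlation formula of Br\'ezin, Zee and Beenakker is proved at
microscopic resolution for the log-gas on an interval with an arbitrary smooth
potential. For every $\beta>0$ it holds after smoothing on the scale of one
interparticle spacing, provided the smoothing kernel has its spectrum in the
first Brillouin zone. For $\beta<2$ it holds pointwise, with no smoothing. In
both senses the higher truncated correlations tend to zero. The proof combines
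the loop equations, solved by means of the spectrum of the Sutherland operator,
with a complex translation of the particles. An exact result at $\beta=2$ shows
that the zone cannot be enlarged and that the pointwise limit does not exist there.
\end{abstract}

\section{Introduction}

The eigenvalues of an invariant random matrix ensemble restricted to a finite
interval have a probability density proportional to
\begin{equation}\label{pdf}
\prod_{j=1}^N w(x_j)\prod_{1\le j<j'\le N}|x_j-x_{j'}|^\beta,\qquad x_j\in(-1,1),
\end{equation}
with $\beta=1,2$ or $4$. For any $\beta>0$ this is also the Boltzmann factor of
$N$ unit charges with logarithmic repulsion between two hard walls. We take
\[
w(x)=(1-x)^a(1+x)^be^{-\beta V(x)},\qquad a,b>-1,
\]
where $V\in C^\infty[-1,1]$ is real and independent of $N$.

Br\'ezin and Zee [1] for $\beta=2$ (see also [2]), and Beenakker [3] for general
$\beta$, found that when its rapid oscillations are removed the truncated
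two-point correlation tends to
\begin{equation}\label{BZ}
-\frac{1}{\beta\pi^2(x-x')^2}\,\frac{1-xx'}{[(1-x^2)(1-x'^2)]^{1/2}},\qquad x\ne x',
\end{equation}
whatever the potential. Forrester [4] obtained (\ref{BZ}) from the hypothesis
that the gas is a macroscopic conductor. He stated it in a strong form, with the
correlation averaged in one variable over a window of length only $O(1/N)$, and
verified the analogue on the circle for even $\beta$.

For general $\beta$ the rigorous results on an interval concern much wider
windows. Fixed smooth test functions are treated in [5,6], and a single
mesoscopic window in [7]. For Wigner matrices, correlations between separated
mesoscopic windows are computed in [8]. The explicit formulas at $\beta=1,2,4$
[9] do not extend to other couplings.

More is known about the translation invariant Sine$_\beta$ process, in which
$N\to\infty$ is taken at microscopic separation. Haldane's theory [10,9]
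predicts that its oscillations are subdominant at large distance exactly when
$\beta<2$. Following the bounds of [11,12], Assiotis [13] has proved this and
found the leading term. That is the closest earlier result to ours. It rests on
a diffusion specific to the Sine$_\beta$ process, and does not address finite $N$,
walls or a potential. Correlations on the circle at fixed separation are covered
by the Fisher--Hartwig formula of [14], with relative error some negative power
of $N$. To see (\ref{BZ}), however, the relative error must be $o(N^{-2})$.

In this paper we prove (\ref{BZ}) at microscopic resolution. Put
$x_j=\cos\theta_j$, so that the angles $\theta_j\in(0,\pi)$ have mean spacing
$\pi/N$, and let $R_N^{(n)}$ be their truncated $n$-point correlation. In these
variables (\ref{BZ}) becomes
\begin{equation}\label{K}
K_2(t_1,t_2)=-\frac1{4\beta\pi^2}\left(\frac1{\sin^2\frac{t_1-t_2}2}
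+\frac1{\sin^2\frac{t_1+t_2}2}\right).
\end{equation}
Set $K_n=0$ for $n\ge3$, and write $\hat\varphi(\xi)=\int\varphi(t)e^{-i\xi t}dt$.

\begin{theorem}
Let $\beta>0$, $n\ge2$ and $\eps>0$. The following hold uniformly for
$t=(t_1,\dots,t_n)$ in compact sets of $n$-tuples of distinct points of $(0,\pi)$.

{\rm (i)} Let $\varphi$ be an even Schwartz function with $\int\varphi=1$ and
$\operatorname{supp}\hat\varphi\subset(-2\pi,2\pi)$, and put
$\varphi_N(s)=(N/\pi)\varphi(Ns/\pi)$. Then
\begin{equation}\label{thi}
\int_{(0,\pi)^n}R_N^{(n)}(s)\prod_{\nu=1}^n\varphi_N(s_\nu-t_\nu)\,ds
=K_n(t)+O(N^{-1+\eps}).
\end{equation}

{\rm (ii)} Without smoothing,
\begin{equation}\label{thii}
R_N^{(n)}(t)=K_n(t)+O\Big(N^\eps\big(N^{-1}+N^{1-2/\beta}+N^{n(1-2/\beta)}\big)\Big).
\end{equation}
In particular $R_N^{(n)}\to K_n$ locally uniformly when $\beta<2$.
\end{theorem}

\noindent
Remark: Part (ii) implies the formula as stated in [4] for all $\beta<2$. That
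statement fails at $\beta=2$ (Section 5), and part (i) is a replacement valid at
every $\beta$. We do not treat soft edges, and for $\beta>2$ we prove no lower
bound on the error in (\ref{thii}).

\medskip
The density is split into three ranges of frequency. Low frequencies give $K_n$
by the usual loop equation argument [5] (Section 2). Section 3 contains the main
step: the remaining frequencies in the first Brillouin zone contribute less than
any power of $1/N$. Jack polynomials were used in this range on the circle in
[15], and loop equations were used on the microscopic scale in [16]. Higher
frequencies are bounded in Section 4 by the complex translation method of McBryan
and Spencer [17]. The three estimates are combined in Section 5.

\section{Rigidity, loop equations and low frequencies}

Fix a small $\eps>0$. It suffices to prove the Theorem with $C\eps$ in place of
$\eps$, where $C$ depends only on $\beta$ and $n$. Constants $C,c>0$ are
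independent of $N$, and $N$ is large. A quantity is \emph{negligible} if it is
$O(N^{-D})$ for every $D$. Choose $\omega>0$ so that the points
$0,t_1,\dots,t_n,\pi$ are at least $5\omega$ apart, and put
$I_\nu=(t_\nu-\omega,t_\nu+\omega)$. All estimates depend on $t$ only through $\omega$.

Truncating the cosine series of $V(\cos\theta)$ at degree
$N_1=\lfloor N^\eps\rfloor$ multiplies the normalized density by a factor
uniformly negligibly close to $1$, and keeps every derivative of $V(\cos\theta)$
bounded. We make this truncation now and remove it in Section 5. Averages are
denoted by $\E$, and by $\E_0$ when $V=0$.

\subsection*{Rigidity}

Write $L(g)=\sum_jg(\theta_j)$ and
$\D=\sup_s|\#\{j:\theta_j\le s\}-Ns/\pi|$. Integration by parts gives
\begin{equation}\label{TV}
\Big|L(g)-\frac N\pi\int_0^\pi g\Big|\le\D\,\mathrm{TV}(g),
\end{equation}
where TV is the total variation. We claim that
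\begin{equation}\label{rig}
\E_0e^{\lambda\D}+\E e^{\lambda\D}\le N^{C(1+\lambda^2)}\qquad(\lambda\ge0).
\end{equation}
It follows that $\Pr(\D>s)\le N^Ce^{-cs^2/\log N}$ and $\|\D\|_{L^p}\le C_p\log N$.

We use Pr\"ufer phases, as in [18]. By [19, Theorem 2 and Section 2], when $V=0$
the points $e^{\pm i\theta_j}$ are the zeros of the polynomial $\Phi_{2N}$
defined by $\Phi_0=1$, $\Phi_{k+1}(u)=u\Phi_k(u)-\alpha_k\Phi_k^*(u)$. Here
$\Phi_k^*$ is the reversed polynomial, $\alpha_{2N-1}=-1$, and the other
$\alpha_k$ are independent, with densities proportional to
$(1-\alpha)^{s_k-1}(1+\alpha)^{s_k'-1}$ on $(-1,1)$. The parameters $s_k,s_k'$
are bounded below and equal $\beta n_k/4+O(1)$, where $n_k=2N-k$. Thus
$|\E_0\alpha_k|\le C/n_k$ and $\E_0e^{cn_k\alpha_k^2}\le C$.

Define $\psi_k(s)$ by $e^{i\psi_k}=u\Phi_k/\Phi_k^*$ at $u=e^{is}$, with
$\psi_k(0)=0$. It is increasing in $s$, the number of angles below $s$ is
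$\psi_{2N-1}(s)/2\pi+O(1)$, and
\[
\psi_0=s,\qquad\psi_{k+1}=\psi_k+s+\Upsilon_k,\qquad
\Upsilon_k=-2\arg(1-\alpha_ke^{i\psi_k}).
\]
Since $|\Upsilon_k|\le\pi|\alpha_k|$ and
$\Upsilon_k=2\alpha_k\sin\psi_k+O(\alpha_k^2)$, the average of
$e^{\pm\lambda\Upsilon_k}$ over $\alpha_k$ is at most
$e^{C(\lambda+\lambda^2)/n_k}$. Multiplying these bounds, and summing over the
grid $s=\pi j/N$, gives (\ref{rig}) for $\E_0$. For general $V$ we have
\begin{equation}\label{tilt}
\E F=\frac{\E_0[Fe^U]}{\E_0e^U},\qquad
U=-\beta\Big(\sum_jV(\cos\theta_j)-\frac N\pi\int_0^\pi V(\cos s)\,ds\Big).
\end{equation}
Here $|U|\le C\D$, so $\E_0e^U\ge N^{-C}$ by Jensen's inequality. This proves (\ref{rig}).

\subsection*{Loop equations}

For a Laurent polynomial $f$ put $\check f(u)=f(1/u)$ and
$S(f)=\sum_j(f+\check f)(e^{i\theta_j})$. For a polynomial $f$ put
\[
\bar S(f)=S(f)-2Nf(0),\qquad\eta_f(s)=-i(f-\check f)(e^{is}),\qquad
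W_f=\sum_j\eta_f(\theta_j)\frac\partial{\partial\theta_j}.
\]
Since $\eta_f$ vanishes at $0$ and $\pi$, integration by parts gives, for smooth $F$,
\begin{equation}\label{loop}
\E_0[A(f)F+W_fF]=0,
\end{equation}
where
\begin{align}
A(f)={}&\beta N\bar S(f)+\frac\beta4(\bar S\otimes\bar S)
\Big(\frac{(u+u')(f(u)-f(u'))}{u-u'}\Big)
+\Big(1-\frac\beta2\Big)\bar S(uf')\nonumber\\
&+S\Big(a'\,\frac{u+1}{u-1}\,(f(u)-f(1))+b'\,\frac{u-1}{u+1}\,(f(u)-f(-1))\Big),
\label{A}
\end{align}
with $a'=a+\frac12-\frac\beta4$ and $b'=b+\frac12-\frac\beta4$.

To verify (\ref{A}), write $\eta=\eta_f$. The action of $W_f$ on the logarithm of
the pair product is
\[
\frac\beta4\sum_{s,s'}\frac{\eta(s)-\eta(s')}2\cot\frac{s-s'}2
-\frac\beta2\sum_j\big(\eta'(\theta_j)+\eta(\theta_j)\cot\theta_j\big),
\]
where $s,s'$ run over all $2N$ angles $\pm\theta_j$. The double sum is
$S\otimes S$ applied to the kernel in (\ref{A}), and replacing $S$ by $\bar S$
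produces the term $\beta N\bar S(f)$. The divergence of $W_f$ and the one-body
weight add
$\sum_j[\eta'+\eta\,((a+\frac12)\cot\frac{\theta_j}2-(b+\frac12)\tan\frac{\theta_j}2)]$.
Together these give (\ref{A}). Direct differentiation also shows that
\begin{equation}\label{join}
W_fS(g)=S(fug')-S(\check fug').
\end{equation}

\subsection*{Frequency decomposition}

For a compactly supported multiplier $\phi$ define
\[
f_\nu(s)=\frac1{2\pi}\sum_{m\in\mathbb Z}\phi(m)e^{im(s-t_\nu)},\qquad
X_\nu[\phi]=\sum_{\theta_j\in I_\nu}f_\nu(\theta_j).
\]
The intervals are disjoint, so the joint cumulant is
\begin{equation}\label{cum}
\langle X_1[\phi_1],\dots,X_n[\phi_n]\rangle^T
=\int_{I_1\times\dots\times I_n}R_N^{(n)}(s)\prod_\nu f_\nu(s_\nu)\,ds.
\end{equation}
We say $\phi$ has \emph{size} $k$ if it is supported in $[-4k,4k]$ and
$|\phi^{(j)}|\le C_jk^{-j}$ for all $j$. It is a \emph{block} if moreover it is
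supported in $[k,4k]$ or in $[-4k,-k]$. Summation by parts gives, for every $D\ge0$,
\begin{equation}\label{decay}
|f_\nu(s+iy)|\le C_Dk\,(1+k|s-t_\nu|)^{-D}(1+k|y|)^De^{-k|y|},
\end{equation}
where distances are taken modulo $2\pi$. This holds at $y=0$ for any multiplier
of size $k$, and for a block it holds whenever $y$ has the sign of the support.

Put $k_1=N^{3\eps}$. A multiplier is \emph{low} if it is even, has size $k_1$,
and equals $1+O(1/N)$ at each fixed $m$.

\begin{prop}
If $\phi_1,\dots,\phi_n$ are low, the cumulant {\rm(\ref{cum})} equals
$K_n(t)+O(N^{-1+C\eps})$.
\end{prop}

\begin{proof}
Let $p_m=S(u^m)$ and $\tilde p_m=p_m-\E p_m$. By (\ref{TV}), $|p_m|\le Cm\D$ for
$m\ge1$. Hence (\ref{A}) and (\ref{join}) give
\begin{align*}
A(u^m)+W_{u^m}U&=\beta Np_m+\text{const}+O(m^3(1+\D)^2),\\
W_{u^m}p_l&=-2Nm\,\delta_{lm}+O((l+m)^2\D).
\end{align*}
Let $G$ be a product of fewer than $n$ of the $\tilde p_l$, all indices being at
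most $4k_1$. Equation (\ref{loop}) with $F=(G-\E G)e^U$ gives
\[
\E[\tilde p_mG]=\frac{2m}\beta\,\E\frac{\partial G}{\partial\tilde p_m}+O(N^{-1+C\eps}).
\]
Up to this error the $\tilde p_m$ therefore obey Wick's theorem with covariance
$(2m/\beta)\delta_{lm}$. By (\ref{decay}), $X_\nu[\phi_\nu]$ differs negligibly
from a constant plus $\pi^{-1}\sum_{m\ge1}\phi_\nu(m)\cos(mt_\nu)\,p_m$. This
settles $n\ge3$. For $n=2$ the main term is
\[
\frac1{2\beta\pi^2}\sum_{\alpha=t_1\pm t_2}\ \sum_{m\in\mathbb Z}|m|\phi_1(m)\phi_2(m)e^{im\alpha}.
\]
Multiplying the inner sum by $(2-2\cos\alpha)^J$ applies the negative second
difference $J$ times to its coefficients. The terms with $|m|>J$ then total
$O(k_1^{2-2J})$. In the other terms $\phi_1\phi_2$ may be replaced by $1$ with
error $O(1/N)$. The second difference of $|m|$ is $2\delta_{m0}$, so for large
$J$ we find that the inner sum is $-1/(2\sin^2\frac\alpha2)+O(1/N)$. This gives (\ref{K}).
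\end{proof}

\section{The first Brillouin zone}

A block is \emph{middle} if it has size $k\ge k_1$ and is supported in
$|m|\le(2-\eps)N$. This section is devoted to the following result.

\begin{prop}
Fix $M$. Let $\phi_1$ be a middle block and $\mathcal N\subset\{2,\dots,n\}$.
For $\nu\in\mathcal N$ let $\phi_\nu$ have size between $k_1$ and $MN$. Then
$\E\big[X_1[\phi_1]\prod_{\nu\in\mathcal N}X_\nu[\phi_\nu]\big]$ is negligible.
\end{prop}

We shall write the loop equations in powers of a variable $v$ whose unit disc
omits the point $e^{it_1}$. They form a triangular system, and we show that its
solution is polynomially bounded. A middle block is exponentially small on that
disc, and the Proposition follows.

\subsection*{The shifted disc}

For small $\tau>0$ let
\[
v(u)=\frac{u+\tau e^{it_1}}{(1+2\tau\cos\omega+\tau^2)^{1/2}},\qquad
\sigma=v(0),\qquad\Omega=\{u:|v(u)|<1\}.
\]
Then $|\sigma|\le\tau$, and $e^{is}\in\Omega$ exactly when $|s-t_1|>\omega$.
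At a point $u\in\partial\Omega$ with argument $s$,
\begin{align}
|u|&=1+\tau(\cos\omega-\cos(s-t_1))+O(\tau^2),\label{bd}\\
|\check v(u)|&=1-2\tau(\cos\omega-\cos s\cos t_1)+O(\tau^2).\nonumber
\end{align}
The second quantity is less than $1$ for small $\tau$, because
$|\cos t_1|\le\cos5\omega$. By continuity there are $q\in(\frac12,1)$ and
$\rho>0$, depending on $\tau$, with the following properties:
\begin{itemize}
\item[(a)] $|v(\pm1)|\le q$, and $|\check v|\le q$ on the circle $|v|=q$;
\item[(b)] $|v(e^{\pm is})|\le q$ for complex $s$ within $\rho$ of
$\hat I_\nu=[t_\nu-2\omega,t_\nu+2\omega]$, $\nu\ge2$.
\end{itemize}

Put $P_m=\bar S(v^m)$, so that $P_0=0$, and $T_l=\sum_{j=1}^{l-1}P_jP_{l-j}$.
Since $u\,d/du=(v-\sigma)\,d/dv$, equations (\ref{A}) and (\ref{join}) become
\begin{align}
A(v^l)={}&\beta NP_l+\frac\beta2(T_l-\sigma T_{l-1})
+\Big(1-\frac\beta2\Big)l(P_l-\sigma P_{l-1})
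+2Ne_l^0+\sum_{j=1}^le_l^jP_j,\label{Av}\\
W_{v^l}P_m={}&m(P_{l+m}-\sigma P_{l+m-1})-2N\gamma_{lm}^0
-\sum_{j=1}^{\max(l,m)}\gamma_{lm}^jP_j,\label{Wv}
\end{align}
where for all $j\ge0$
\begin{equation}\label{coef}
|e_l^j|\le Cq^{l-j},\qquad|\gamma_{lm}^j|\le Cmq^{l+m-j}.
\end{equation}
The first bound follows from (a) on dividing $v^l-v(\pm1)^l$ by $v-v(\pm1)$.
For the second, let $G=m\check v^l(v^m-\sigma v^{m-1})$ and let $[G]$ be its
polynomial part. Then
\[
S(G)=2N[G](0)+\bar S([G])+\bar S([\check G]).
\]
Both $G$ and $\check G$ are analytic for $q\le|v|<\infty$, and by (a) they are
$O(mq^{l+m})$ on $|v|=q$. Cauchy's estimate bounds their coefficients of $v^j$,
and $[G](0)$ is bounded by summing at $v=\sigma$.

Now regard the $P_m$ as independent variables and write
$\partial_m=\partial/\partial P_m$. Give $P_m$ degree $m$, and let
$\mathcal F_k$ be the space of homogeneous polynomials of degree $k$.
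Apply (\ref{loop}) with $f=v^l$ to $l(\partial_lF)\Theta$, where $\Theta$ is any
smooth function of the angles, and sum over $l$. This gives
\begin{equation}\label{master}
\E_0[(\mathcal HF)\Theta]=-\sum_l\E_0[(l\partial_lF)\,W_{v^l}\Theta],\qquad
\mathcal H=H-\sigma H'+\mathcal E-\mathcal M,
\end{equation}
where on $\mathcal F_k$, with all indices positive,
\begin{align*}
H&=\beta Nk+\Big(1-\frac\beta2\Big)\sum_ll^2P_l\partial_l
+\sum_{l,m}\Big(\frac\beta2(l+m)P_lP_m\partial_{l+m}+lmP_{l+m}\partial_l\partial_m\Big),\\
H'&=\Big(1-\frac\beta2\Big)\sum_ll^2P_{l-1}\partial_l
+\sum_{l,m}\Big(\frac\beta2(l+m+1)P_lP_m\partial_{l+m+1}+lmP_{l+m-1}\partial_l\partial_m\Big),\\
\mathcal E&=\sum_ll\Big(2Ne_l^0+\sum_je_l^jP_j\Big)\partial_l,\qquad
\mathcal M=\sum_{l,m}l\Big(2N\gamma_{lm}^0+\sum_j\gamma_{lm}^jP_j\Big)\partial_l\partial_m .
\end{align*}
None of these operators raises the degree.

If the $P_m$ are read as power sums, $H$ is the Sutherland operator [20,21]. Its
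eigenfunctions in $\mathcal F_k$ are the Jack symmetric functions with parameter
$2/\beta$, indexed by the partitions $\lambda$ of $k$, and its eigenvalues are
\begin{equation}\label{eig}
\beta Nk+\sum_j\lambda_j^2-\frac\beta2\sum_j(2j-1)\lambda_j\ \ge\ \frac\beta2k(2N-k).
\end{equation}
The inequality holds because $\sum_j(2j-1)\lambda_j$ is the sum of the squares
of the column lengths of $\lambda$. Its failure to give positivity at $k=2N$ is
the reason for the zone boundary in the Theorem.

\subsection*{Operator bounds}

Let $\kappa$ be a large integer. Put $\kappa_m=\kappa$ for $m\le\kappa$ and
$\kappa_m=1$ otherwise. Declare the monomials orthogonal, with
\[
\Big\|\prod_mP_m^{r_m}\Big\|^2=\prod_mr_m!\,(2m\kappa_m^2/\beta)^{r_m}.
\]
Then $d_m=\kappa_m(2m/\beta)^{1/2}\partial_m$ has adjoint
$d_m^*=\kappa_m^{-1}(2m/\beta)^{-1/2}P_m$. For $F\in\mathcal F_k$,
\[
\sum_mm\|d_mF\|^2=k\|F\|^2,\qquad\sum_{l,m}lm\|d_ld_mF\|^2\le k^2\|F\|^2 .
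\]
Fix an integer $s$ and coefficients of modulus at most $1$. Between spaces of
degree at most $k$, the Cauchy--Schwarz inequality gives
\begin{gather}
\|m\partial_m\|\le\frac{\sqrt{\beta k/2}}{\kappa_m},\qquad
\Big\|\sum_lb_l\sqrt{l(l-s)}\,d_{l-s}^*d_l\Big\|\le k,\label{one}\\
\Big\|\sum_{\min(l,m)\le\mu}b_{lm}\sqrt{lm(l+m-s)}\,d_{l+m-s}^*d_ld_m\Big\|
\le\sqrt{2\mu}\,k^{3/2}.\label{cubic}
\end{gather}
In (\ref{cubic}) we used that at most $2\mu$ of the pairs $(l,m)$ have a given
sum. The same bound holds for the adjoint, and $\mu=k$ covers the unrestricted sum.

The double sum in $H$ equals
\[
\sqrt{\beta/2}\,\sum_{l,m}\sqrt{lm(l+m)}\,
\big(\varrho_{lm}d_l^*d_m^*d_{l+m}+\varrho_{lm}^{-1}d_{l+m}^*d_ld_m\big),
\qquad\varrho_{lm}=\frac{\kappa_l\kappa_m}{\kappa_{l+m}}.
\]
Let $H_0$ be $H$ with every $\varrho_{lm}$ replaced by $1$. It is self-adjoint,
and it is unitarily equivalent to $H$ taken with $\kappa=1$. By (\ref{eig}),
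\begin{equation}\label{gap}
H_0\ge\tfrac14\beta\eps Nk\quad\text{on }\mathcal F_k,\qquad
1\le k\le k_*:=\lfloor(2-\eps/2)N\rfloor .
\end{equation}

Split $\mathcal H-H_0$ into pieces which lower the degree by a definite amount.
On $\mathcal F_k$ the sums of the norms of these pieces are bounded as follows.
\begin{itemize}
\item For $H-H_0$ the bound is $C_\kappa k^{3/2}$, by (\ref{cubic}), since
$\varrho_{lm}=1$ when $\min(l,m)>\kappa$.
\item For $\sigma H'$ it is $C_0\tau k^2+C_\kappa k^{3/2}$, with $C_0$ depending
only on $\beta$. This follows from (\ref{one}) and (\ref{cubic}), since the
weights again affect only terms with an index at most $\kappa$.
\item For $\mathcal E$ it is $CN\sqrt k+C_\kappa k$, by (\ref{coef}) and
(\ref{one}) with $s=l-j$.
\item For the terms of $\mathcal M$ with $j\ge1$ it is $C_\kappa k^{3/2}$. Indeed,
those with $l+m-j=s$ carry a factor $q^s$ and have $\min(l,m)\le s$, so
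(\ref{cubic}) applies with $\mu=s$.
\item For the terms of $\mathcal M$ containing $\gamma^0_{lm}$ it is
$CNk(\sum_mq^m/\kappa_m)^2$, by (\ref{one}), with $C$ independent of $\kappa$.
\end{itemize}
The last item is the reason for the weights. As $k\le2N$, the total is at most
\begin{equation}\label{pert}
Nk\Big(2C_0\tau+C(\kappa^{-1}+q^\kappa)^2+C_\kappa k^{-1/2}\Big).
\end{equation}

\subsection*{Solution of the hierarchy}

Let $B\ge4/\rho$ be a large constant. Denote by $\mathcal G_k$ the set of
products $\Theta=\prod_{\nu\in\mathcal N}L(g_\nu)$, where
$\mathcal N\subset\{2,\dots,n\}$ may be empty and each $g_\nu$ is smooth,
supported in $\hat I_\nu$, and satisfies $|g_\nu^{(j)}|\le(BN)^j$ for $0\le j\le k$.

We have $W_{v^l}L(g)=L(\eta g')$ with $\eta=\eta_{v^l}$. By (b),
$|\eta^{(h)}|\le2q^lh!\,\rho^{-h}$ on $\hat I_\nu$. Thus for $j<k\le2N$,
\[
|(\eta g_\nu')^{(j)}|\le2q^l(BN)^{j+1}\sum_{h\ge0}\Big(\frac j{\rho BN}\Big)^h
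\le4q^l(BN)^{j+1}.
\]
So for $\Theta\in\mathcal G_k$, the function $W_{v^l}\Theta$ is $4BNq^l$ times a
sum of at most $n$ members of $\mathcal G_{k-1}$.

Define
\[
\Lambda_k=\sup\big\{|\E_0[F\Theta]|:\ F\in\mathcal F_j,\ \|F\|=1,\
\Theta\in\mathcal G_j,\ j\le k\big\}.
\]
For $F\in\mathcal F_k$ and $\Theta\in\mathcal G_k$, the right side of
(\ref{master}) is at most $CN\sqrt k\,\|F\|\Lambda_k$ by (\ref{one}). This is of
the same form as the last term of (\ref{pert}). Choose $\tau$ small, then
$\kappa$ large, and then $k_0$ large, all independent of $N$. For
$k_0<k\le k_*$, equations (\ref{master}) and (\ref{pert}) give
\[
|\E_0[(H_0F)\Theta]|\le\tfrac18\beta\eps Nk\,\|F\|\Lambda_k .
\]
By (\ref{gap}) we may replace $F$ by $H_0^{-1}F$, which yields
$|\E_0[F\Theta]|\le\frac12\|F\|\Lambda_k$. Hence $\Lambda_k=\Lambda_{k-1}$ in
this range. Since $|P_m|\le C_mN$ and $|\Theta|\le N^n$, we conclude that
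\begin{equation}\label{Lam}
\Lambda_{k_*}=\Lambda_{k_0}\le CN^{k_0+n}.
\end{equation}

\subsection*{Proof of Proposition 2}

First consider the factors with $\nu\in\mathcal N$. There are smooth cutoffs
$\zeta_\nu$, equal to $1$ on $I_\nu$ and supported in $\hat I_\nu$, with
$|\zeta_\nu^{(j)}|\le(CN)^j$ for $j\le2N$. They are Ehrenpreis cutoffs [22],
obtained by convolving a fixed smooth cutoff with $2N$ normalized boxes of width
$c/N$. By (\ref{decay}), $X_\nu[\phi_\nu]$ differs negligibly from
$L(\zeta_\nu f_\nu)$. By Bernstein's inequality, the product of these statistics
is $O(N^n)$ times a member $\Theta$ of $\mathcal G_{2N}$, once $B$ is large in terms of $M$.

Next consider $\phi_1$, of size $k$. By conjugation we may take its support
positive, so that $f_1$ is a polynomial in $u=e^{is}$. Let
$\mu=\lfloor\eps k/8\rfloor$ and
\[
h(s)=\int_{|s'-t_1|\le\omega/4}\cos^{2\mu}\frac{s-s'}2\,ds'\bigg/
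\int_{-\pi}^\pi\cos^{2\mu}\frac{s'}2\,ds' .
\]
This is a trigonometric polynomial of degree $\mu$. It lies in $[0,1]$ for real
$s$, and $1-h$ is negligible for $|s-t_1|\le\omega/8$. The product $f_1h$ is a
polynomial in $u$ of degree at most $(2-3\eps/4)N$, with a zero of order at least
$k/2$ at the origin. By (\ref{decay}), $X_1[\phi_1]$ differs negligibly from
$\bar S(f_1h)$.

We claim that $|f_1h|\le Ce^{-ck}$ on $\partial\Omega$. Where
$|\arg u-t_1|\le\omega/2$, equation (\ref{bd}) gives $|u|\le1-c\tau$, and the
maximum principle gives $|f_1h|\le Ck|u|^{k/2}$. Elsewhere on $\partial\Omega$ we
have $|\log|u||\le3\tau$, so that
\[
|f_1h|\le Ck^{3/2}e^{12\tau k}\big(\cos^2\tfrac\omega8+3\tau^2\big)^\mu .
\]
This proves the claim, provided $\tau$ was chosen small in terms of $\eps$ and
$\omega$. By Cauchy's estimate, $\bar S(f_1h)=\sum_mb_mP_m$ with $|b_m|\le Ce^{-ck}$.

Finally consider the potential, using (\ref{tilt}). Replacing $e^U$ by its Taylor
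polynomial of degree $N_1$ makes an error at most $2^{-N_1}e^{2|U|}$, whose
average is negligible by (\ref{rig}). Also $U=\bar S(g)$ for a polynomial $g$ of
degree at most $N_1$ with $|g|\le C2^{N_1}$ on $\Omega$. Therefore
\[
F=\bar S(f_1h)\sum_{j\le N_1}U^j/j!
\]
is a combination of monomials in the $P_m$ of degree at most $k_*$, each with at
most $N_1+1$ factors. The moduli of the coefficients sum to at most
$CN\exp(CN_1^2-ck)$, and each monomial has norm at most $\exp(CN_1\log N)$.
Since $k\ge N^{3\eps}$ and $N_1\le N^\eps$, the bound (\ref{Lam}) shows that
$\E_0[F\Theta]$ is negligible. As $\E_0e^U\ge N^{-C}$, the Proposition follows. \qed

\section{High frequencies}

\begin{prop}
Let $\mathcal N\subset\{1,\dots,n\}$ be nonempty and fix numbers $\xi_\nu\ge1$.
For $\nu\in\mathcal N$ let $\phi_\nu$ be a finite sum of blocks of size at least
$\xi_\nu N$, with boundedly many in each dyadic range. Let $\Theta$ depend only
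on the particles outside $\bigcup_{\nu\in\mathcal N}I_\nu$. Then
\[
\Big|\E\Big[\Theta\prod_{\nu\in\mathcal N}X_\nu[\phi_\nu]\Big]\Big|
\le C\|\Theta\|_{L^2}\prod_{\nu\in\mathcal N}N^{1+2\eps+\frac2\beta(1-(1-2\eps)\xi_\nu)},
\]
with $C$ independent of the number of blocks.
\end{prop}

\begin{proof}
By linearity we may suppose that the support of each $\phi_\nu$ has a single sign
$\varsigma_\nu$. Let $\ell=N^{-1+\eps}$. Let $0\le\zeta\le1$ be smooth, supported
in $(-\omega,\omega)$ and equal to $1$ on $[-\omega/2,\omega/2]$. Put
\[
\Psi(s)=\frac1\beta\sum_{\nu\in\mathcal N}\varsigma_\nu\,\zeta(s-t_\nu)
\log\frac1{(s-t_\nu)^2+\ell^2}.
\]
Then $|\Psi|\le C\log N$ and $|\Psi'|\le C/\ell$. For real $z$ with $|z|\le2$,
the map $s\mapsto s+z\Psi(s)/N$ is a diffeomorphism which preserves each $I_\nu$,
$\nu\in\mathcal N$, and fixes all other points. Changing variables gives
\begin{equation}\label{shift}
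\E\Big[\Theta\prod_\nu X_\nu\Big]=\E\Big[\Theta J_z\prod_\nu X_\nu^z\Big],\qquad
X_\nu^z=\sum_{\theta_j\in I_\nu}f_\nu\big(\theta_j+z\Psi(\theta_j)/N\big),
\end{equation}
where $J_z$ is the Jacobian times the ratio of densities. For complex $|z|\le2$,
each factor of $J_z$ is a fixed power of an analytic function uniformly close to
$1$. So the right side of (\ref{shift}) is analytic in $z$, and we may set $z=i$.

\emph{The weight.} Let $Q(s,s')=(\Psi(s)-\Psi(s'))/(s-s')$ and $Z=\D/(N\ell)$.
Write each difference of cosines as a product of two sines, and use
\[
\log\Big|\frac{\sin(\alpha+iy)}{\sin\alpha}\Big|\le\frac{\sinh^2y}{2\sin^2\alpha}.
\]
The factors involving $\theta_j+\theta_{j'}$ are nonsingular when either angle is
in the support of $\Psi$. So is the one-body weight, whose logarithm is real on
the real axis and has bounded second derivative along the shift. Hence
\begin{equation}\label{J}
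\log|J_i|\le\frac\beta{4N^2}\sum_{j,j'}Q(\theta_j,\theta_{j'})^2
+\frac CNL(\Psi^2)+\frac1{2N^2}L(\Psi'^2).
\end{equation}
By (\ref{TV}) the last two terms are at most $C(1+Z)$.

The Fourier transform of $Q$ on $\mathbb R^2$ has modulus
$2\pi|\hat\Psi(\xi+\xi')|$ where $\xi\xi'>0$, and vanishes elsewhere. Up to the
transform of a function bounded in every Sobolev norm,
\[
\hat\Psi(\xi)=\frac{2\pi}\beta\,\frac{e^{-\ell|\xi|}-e^{-|\xi|}}{|\xi|}
\sum_{\nu\in\mathcal N}\varsigma_\nu e^{-i\xi t_\nu}.
\]
Plancherel's theorem therefore gives
\begin{gather*}
\|Q\|_2^2=\int|\xi||\hat\Psi|^2d\xi\le\frac{8\pi^2}{\beta^2}|\mathcal N|\log N+C\sqrt{\log N},\\
\|\partial_sQ\|_2\le C\ell^{-1},\qquad\|\partial_s\partial_{s'}Q\|_2\le C\ell^{-2}.
\end{gather*}
Integrating by parts in each variable as in (\ref{TV}), and then using the
Cauchy--Schwarz inequality, we obtain
\[
\frac{\pi^2}{N^2}\sum_{j,j'}Q(\theta_j,\theta_{j'})^2\le\|Q\|_2^2+C\sqrt{\log N}\,(Z+Z^2).
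\]
Thus $|J_i|\le N^{2|\mathcal N|/\beta}\exp(C\sqrt{\log N}\,(1+Z^2))$. Since
$Z=\D N^{-\eps}$, the tail bound following (\ref{rig}) gives
\begin{equation}\label{J4}
\|J_i\|_{L^4}\le CN^{2|\mathcal N|/\beta+\eps}.
\end{equation}

\emph{The statistics.} On $I_\nu$ we have $\varsigma_\nu\Psi\ge0$. For
$|s-t_\nu|\le\ell$ we have $\varsigma_\nu\Psi(s)\ge\frac2\beta(1-2\eps)\log N$,
and this window contains at most $N^\eps+2\D$ particles. By (\ref{decay}), a
block of size $k$ contributes to $|X_\nu^i|$ at most
\[
C(N^\eps+\D)\,k\,N^{-2(1-2\eps)k/(\beta N)}+C_DNk(k\ell)^{-D}.
\]
Summing over the blocks, with $D$ large, gives
$\|X_\nu^i\|_{L^p}\le C_pN^{1+\eps-2(1-2\eps)\xi_\nu/\beta}$ for every $p$.
Combining this with (\ref{shift}) and (\ref{J4}) by H\"older's inequality
completes the proof.
\end{proof}

\section{The universal correlations}

Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
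The positive and negative halves of $\chi(m/2k)-\chi(m/k)$ are blocks of size $k$.

For part (i), take $\phi(m)=\hat\varphi(\pi m/N)$, with $\eps$ so small that
$\phi$ is supported in $|m|\le(2-\eps)N$. By Poisson summation and the decay of
$\varphi$, the left side of (\ref{thi}) differs negligibly from (\ref{cum}) with
every $\phi_\nu=\phi$. Now $\phi$ is the sum of the low multiplier
$\phi(m)\chi(m/k_1)$ and $O(\log N)$ middle blocks. Expand the cumulant
multilinearly. A cumulant is a sum of products of moments, and here all moments
are polynomially bounded. So every term containing a middle block is negligible,
by Proposition 2 with the points relabelled. The remaining term is given by
Proposition 1. Restoring the untruncated potential changes each moment
negligibly, and (\ref{thi}) follows.

For part (ii), take $\phi(m)=\chi(m/2^Jk_1)$. At fixed $N$ the function
$R_N^{(n)}$ is continuous, so (\ref{cum}) tends to $R_N^{(n)}(t)$ as
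$J\to\infty$. It suffices to estimate (\ref{cum}) uniformly in $J$.

Decompose $\phi$ dyadically, and make one further smooth cut between
$(2-2\eps)N$ and $(2-\eps)N$. This writes $\phi$ as a low multiplier, a sum of
middle blocks, a \emph{high} part with blocks of size in $[(2-2\eps)N,MN)$, and a
\emph{very high} part with blocks of size at least $MN$. The terms of the
multilinear expansion are of four kinds.
\begin{enumerate}
\item Some factor is very high. In each moment apply Proposition 3 to all the
high and very high factors, and bound each of the others by $N^3$. The term is
$O(N^{C-2(1-2\eps)M/\beta})$, with the constant in the exponent independent of
$M$. We fix $M$ so that this is $O(1/N)$.
\item No factor is very high and some factor is middle. The term is negligible by
Proposition 2.
\item Exactly $r\ge1$ factors are high and the rest are low. Subtracting the mean
from each low factor does not change the cumulant. By (\ref{TV}) and (\ref{rig}),
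the centred factors have $L^p$ norms $O(k_1\log N)$. Proposition 3 with
$\xi_\nu=2-2\eps$ then bounds the term by $CN^{r(1-2/\beta)+C\eps}$. This is
largest at $r=1$ or $r=n$.
\item All factors are low. Proposition 1 gives $K_n(t)+O(N^{-1+C\eps})$.
\end{enumerate}
This proves (\ref{thii}) for the truncated potential. Applied to moments instead
of cumulants, Proposition 3 also bounds the ordinary correlation functions at any
subset of the points $t_\nu$ by a power of $N$. Restoring the full potential
multiplies these functions by factors negligibly close to $1$, and so changes
$R_N^{(n)}(t)$ negligibly. The Theorem is proved. \qed

\medskip
An exact result illustrates the Theorem and its limits. For $\beta=2$,
$a=b=-\frac12$ and $V=0$, the angles form a determinantal process with kernel
\[
\frac1\pi\Big(1+2\sum_{m=1}^{N-1}\cos mt_1\cos mt_2\Big),
\]
and $R_N^{(2)}$ is minus its square. With $N'=2N-1$ and
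$s_\pm=\sin\frac{t_1\pm t_2}2$ this gives
\begin{equation}\label{exact}
R_N^{(2)}=K_2+\frac1{8\pi^2}\left(\frac{\cos N'(t_1-t_2)}{s_-^2}
+\frac{\cos N'(t_1+t_2)}{s_+^2}+\frac{2(\cos N't_1-\cos N't_2)}{s_+s_-}\right).
\end{equation}
The oscillating terms are of order one, as (\ref{thii}) allows, so there is no
pointwise limit at $\beta=2$. Smoothing with $\varphi_N$ in both variables
multiplies them asymptotically by $\hat\varphi(2\pi)^2$ or $\hat\varphi(2\pi)$.
The interval $(-2\pi,2\pi)$ in part (i) therefore cannot be replaced by a larger
one. An average over $t_2$ alone leaves the term $\cos N't_1$, which is why the
one-variable form of (\ref{BZ}) stated in [4] fails at $\beta=2$. For $\beta>2$
and $n=2$, the exponent $2-4/\beta$ in (\ref{thii}) agrees with that of the
leading oscillation found on the circle in [4] for even $\beta$.

\vspace{1cm}
\noindent
{\bf References}
\begin{description}
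\item[{[1]}] E. Br\'ezin and A. Zee, Nucl. Phys. B 402 (1993) 613.
\item[{[2]}] J. Ambj\o rn, J. Jurkiewicz and Yu.M. Makeenko, Phys. Lett. B 251 (1990) 517.
\item[{[3]}] C.W.J. Beenakker, Nucl. Phys. B 422 (1994) 515.
\item[{[4]}] P.J. Forrester, Nucl. Phys. B 435 (1995) 421.
\item[{[5]}] K. Johansson, Duke Math. J. 91 (1998) 151.
\item[{[6]}] G. Borot and A. Guionnet, Commun. Math. Phys. 317 (2013) 447.
\item[{[7]}] F. Bekerman and A. Lodhia, arXiv:1605.05206.
\item[{[8]}] Y. He and A. Knowles, arXiv:1808.09436.
\item[{[9]}] P.J. Forrester, {\it Log-Gases and Random Matrices} (Princeton University Press, 2010).
\item[{[10]}] F.D.M. Haldane, Phys. Rev. Lett. 47 (1981) 1840.
\item[{[11]}] Y. Qu and B. Valk\'o, On the pair correlation function of the Sine$_\beta$ process, preprint (2025).
\item[{[12]}] L. Dumaz and M. Malvy, arXiv:2603.15289.
\item[{[13]}] T. Assiotis, arXiv:2610.13484.
\item[{[14]}] R. Chhaibi, P.-L. M\'eliot, J. Najnudel and A. Nikeghbali, arXiv:2611.02205.
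\item[{[15]}] T. Jiang and S. Matsumoto, arXiv:1102.4123.
\item[{[16]}] P. Bourgade and J. Huang, arXiv:2607.07617.
\item[{[17]}] O.A. McBryan and T. Spencer, Commun. Math. Phys. 53 (1977) 299.
\item[{[18]}] R. Killip, Int. Math. Res. Not. (2008) rnn007.
\item[{[19]}] R. Killip and I. Nenciu, Int. Math. Res. Not. (2004) 2665; arXiv:math/0410034.
\item[{[20]}] R.P. Stanley, Adv. Math. 77 (1989) 76.
\item[{[21]}] H. Awata, Y. Matsuo, S. Odake and J. Shiraishi, Phys. Lett. B 347 (1995) 49.
\item[{[22]}] L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Chapter 1.
\end{description}

\end{document}
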